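\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\AP}{{\mathcal A}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dif}{{\,d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{The discrepancy modulo one of the zeros of the\\ Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fractional parts of $\alpha\gamma$, where $\alpha>0$ and
$\gamma$ runs through the ordinates of the zeros of $\zeta(s)$ up to
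height~$T$. We prove that their discrepancy is $O(1/\log T)$ for
every~$\alpha$. This bound is sharp for a dense set of $\alpha$, and was
previously known on the Riemann Hypothesis. We also prove Selberg's central
limit theorem for $S(t)$ on every arithmetic progression. All of the results
are unconditional.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\rho=\beta+i\gamma$ for a nontrivial zero of $\zeta(s)$, and $N(T)$
for the number of zeros with $0<\gamma\le T$. Zeros are always counted with
multiplicity. Let $\TT=\R/\Z$, and let $\alpha$ be a positive number.

Rademacher~\cite{Rademacher} observed that the Riemann Hypothesis (RH)
implies that the numbers $\alpha\gamma$ are uniformly distributed modulo one,
and this was later proved unconditionally~\cite{Elliott,Hlawka}. Our subject
is the rate of equidistribution, as measured by the discrepancy
\[
D_\alpha(T):=\sup_I\Bigg|\frac1{N(T)}\sum_{0<\gamma\le T}
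  \one_I(\alpha\gamma)-|I|\Bigg|,
\]
where $I$ runs over the intervals of $\TT$. In 1975,
Hlawka~\cite{Hlawka} showed that RH implies
\begin{equation}\label{eq:Hlawka}
D_\alpha(T)\ll_\alpha\frac1{\log T}\,.
\end{equation}
Without RH, the best bound available for all $\alpha$ has been that of
Fujii~\cite{Fujii76,Fujii93},
\begin{equation}\label{eq:Fujii}
D_\alpha(T)\ll_\alpha\frac{\log\log T}{\log T}\,;
\end{equation}
see the accounts in~\cite{FSZ,MO}. Ford and Zaharescu~\cite[Cor.~3]{FZ}
proved that $D_\alpha(T)\gg_\alpha 1/\log T$ when
\begin{equation}\label{eq:resonant}
\alpha=\frac aq\,\frac{\log p}{2\pi}\,,\qquad
p\text{ prime},\quad (a,q)=1.
\end{equation}
Thus~\eqref{eq:Hlawka} is the best bound that can hold for every $\alpha$.
We prove it without RH, in a form that is uniform in $\alpha$ and applies to
short intervals.

\begin{theorem}\label{thm:main}
Let $0<\varepsilon\le\frac12$ and $\alpha_0>0$. There are constants
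$C(\varepsilon)$ and $T_0(\varepsilon,\alpha_0)$ with the following property.
If $T\ge T_0$, $T^{1/2+\varepsilon}\le H\le T$ and $\alpha\ge\alpha_0$, then,
for every interval $I$ of $\TT$,
\[
\Bigg|\sum_{T<\gamma\le T+H}\big(\one_I(\alpha\gamma)-|I|\big)\Bigg|
 \le C(\varepsilon)\,\alpha H.
\]
\end{theorem}

Taking $H=T$ and summing over dyadic ranges, we obtain the following.

\begin{corollary}\label{cor:disc}
There is an absolute constant $C$ such that, for every $\alpha>0$,
\[
\limsup_{T\to\infty}D_\alpha(T)\log T\le C\alpha.
\]
If $\alpha$ has the form~\eqref{eq:resonant}, then
$D_\alpha(T)\asymp_\alpha 1/\log T$.
\end{corollary}

As usual, let $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$. The function
$\one_I(\alpha t)$ jumps on two arithmetic progressions, and the sum in
Theorem~\ref{thm:main} is essentially the difference between the sums of
$S(t)$ over them. Theorem~\ref{thm:main} will therefore follow from the case
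$m=1$ of the next result. Here $\mu_m$ is the $m$-th moment of a standard
Gaussian variable, so $\mu_m=0$ for odd $m$ and $\mu_{2j}=(2j)!/(2^jj!)$.

\begin{theorem}\label{thm:moments}
Let $0<\varepsilon\le\frac12$, $\alpha_0>0$, and let $m\ge1$ be an integer.
Suppose that $T\ge T_0(\varepsilon,\alpha_0,m)$,
$T^{1/2+\varepsilon}\le H\le T$, $\alpha\ge\alpha_0$ and $y\in\R$. Put
\begin{equation}\label{eq:AP}
\AP=\AP_y:=\{t\in(T,T+H]:\ \alpha t\equiv y \ ({\rm mod}\ 1)\}.
\end{equation}
Then
\[
\frac1{|\AP|}\sum_{t\in\AP}S(t)^m
 =\mu_m\left(\frac{\log\log T}{2\pi^2}\right)^{m/2}
 +O_{\varepsilon,m}\big((\log\log T)^{(m-1)/2}\big).
\]
\end{theorem}

By the method of moments, $\pi S(t)/(\frac12\log\log T)^{1/2}$ is
asymptotically a standard Gaussian when $t$ is drawn uniformly from $\AP$.
For a continuous variable $t$, the moments were found by
Selberg~\cite{Selberg}. They are also known at the Gram points, whose spacing
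is of order $1/\log T$; see Korolev~\cite[Lem.~4--5]{Korolev}. For a fixed
arithmetic progression, Li and Radziwi\l\l~\cite[\S1.4]{LR} remark that a
central limit theorem can be obtained on RH.

The difficulty comes from zeros off the critical line. The progression
$\AP$ is sparser than the zeros by a factor of order $\log T$. Hence
Selberg's density theorem~\cite[Thm.~9.19(C)]{Titch} allows \emph{every}
point of $\AP$ to be the ordinate of a zero with
$\beta-\frac12\asymp\log\log T/\log T$. This is the scale that appears
in~\eqref{eq:Fujii}. We exclude such behaviour with a density estimate for
the zeros near $\AP$ (Lemma~\ref{lem:density}). It is deduced from a
mollified mean square over $\AP$ that decays to the right of the critical
line and loses no logarithms (Lemma~\ref{lem:mollify}). On the critical line
itself, and for long fixed progressions, a mollified mean square was
evaluated in~\cite[Thm.~3]{LR}.

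The conventions and the classical results that we need are collected in
\S\ref{sec:prelim}. Averages of Dirichlet polynomials over $\AP$ are treated
in \S\ref{sec:mean}, and the mollified mean square in \S\ref{sec:mollify}.
We prove Theorem~\ref{thm:moments} in \S\ref{sec:moments} and
Theorem~\ref{thm:main} in \S\ref{sec:intervals}, where we also remove RH from
an asymptotic formula of Ford and Zaharescu. In \S\ref{sec:boxes} we consider
several values of $\alpha$ simultaneously.

\section{Preliminaries}\label{sec:prelim}

In \S\S\ref{sec:prelim}--\ref{sec:moments} we keep the notation of
Theorem~\ref{thm:moments}. Implied constants depend at most on $\varepsilon$
and $m$, and $T$ is sufficiently large in terms of $\varepsilon$, $m$
and~$\alpha_0$. In particular, $\alpha H/2\le|\AP|\le2\alpha H$. We put
\[
L:=\log T,\qquad \delta:=\varepsilon/10,\qquad
U:=T^{1/2+4\delta},\qquad x:=T^{\delta/(3m)}.
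\]
The letter $p$ denotes a prime, and $d(n)$ is the divisor function. For a
function $F$ of $t$ we write
\[
\av{F}:=\frac1{|\AP|}\sum_{t\in\AP}F(t),\qquad
\|F\|_k:=\av{|F|^k}^{1/k}.
\]

If $t$ is not an ordinate, the argument in the definition of $S(t)$ is
obtained by continuous variation from $2$ to $2+it$ to $\frac12+it$. At an
ordinate, $S(t)$ is the mean of its one-sided limits. Away from the
ordinates we have $N(t)=\theta(t)/\pi+1+S(t)$, where $\theta$ is the
Riemann--Siegel theta function. For large $t$, the derivative
$\theta'(t)=\frac12\log(t/2\pi)+O(t^{-2})$ is increasing, and
$S(t)\ll\log t$; see~\cite[\S4.17, \S\S9.3--9.4]{Titch}.

Let $\phi$ be a step function on $[T,T+H]$, with $|\phi|\le1$ and with no
jump at an ordinate. We write the sum of $\phi(\gamma)$ as a Stieltjes
integral and integrate by parts, as is done for monotone weights
in~\cite[Lem.~1]{Lehman} and~\cite[Lem.~3]{BPT}. This gives
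\begin{equation}\label{eq:parts}
\sum_{T<\gamma\le T+H}\phi(\gamma)
 =\frac1\pi\int_T^{T+H}\phi(t)\theta'(t)\dif t
 -\sum_t J(t)S(t)+O(L),
\end{equation}
where the last sum is over the jumps of $\phi$, and
$J(t):=\phi(t+0)-\phi(t-0)$.

We need two further facts about $\zeta(s)$, where $s=\sigma+it$. The first
is the approximate functional equation~\cite[Thm.~4.15]{Titch}. If
$\frac12\le\sigma\le1$, $X,Y\ge1$ and $2\pi XY=t$, then
\begin{equation}\label{eq:afe}
\zeta(s)=\sum_{n\le X}n^{-s}+\chi(s)\sum_{n\le Y}n^{s-1}
 +O(X^{-1/2}+Y^{-1/2}),
\end{equation}
where $\chi(s)\ll t^{1/2-\sigma}$. The second is a weak consequence of
Littlewood's zero-free region~\cite[Thm.~5.17]{Titch}:
\begin{equation}\label{eq:zerofree}
\beta\le1-1/L\quad\text{if}\quad T/2\le\gamma\le3T.
\end{equation}

Finally, we recall Selberg's unconditional formula for $S(t)$. With
$z=\log n/\log x$, let
\[
\Lambda_x(n):=\begin{cases}
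\Lambda(n)&\text{if }0\le z\le1,\\
\Lambda(n)\big(1-\tfrac12(z-1)^2\big)&\text{if }1\le z\le2,\\
\tfrac12\Lambda(n)(3-z)^2&\text{if }2\le z\le3,
\end{cases}
\]
so that $0\le\Lambda_x(n)\le\Lambda(n)$. Define
\[
G(s):=\sum_{2\le n<x^3}\frac{\Lambda_x(n)}{n^s\log n}\,,\qquad
\sigma_{x,t}:=\frac12+2\max_\rho\left(\beta-\frac12,\ \frac2{\log x}\right),
\]
where $\rho$ runs over the zeros (if any) that satisfy
\begin{equation}\label{eq:window}
|t-\gamma|\le x^{3|\beta-1/2|}/\log x.
\end{equation}

\begin{lemma}[{Selberg~\cite[Thm.~2]{Selberg}}]\label{lem:Selberg}
If $t\ge2$ is not an ordinate and $2\le x\le t^2$, then
\[
S(t)=\frac1\pi\Im\, G(\sigma_{x,t}+it)
 +O\Big((\sigma_{x,t}-\tfrac12)\big(|G'(\sigma_{x,t}+it)|+\log t\big)\Big),
\]
with an absolute implied constant.
\end{lemma}

\section{Discrete mean values}\label{sec:mean}

In this section we prove a mean value theorem for Dirichlet polynomials
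on~$\AP$, and apply it to sums over primes. Let $\Delta(\lambda)$ be the
distance from $\lambda\in\R$ to $2\pi\alpha\Z$. Summing a geometric series,
we find that
\begin{equation}\label{eq:geometric}
\av{e^{-i\lambda t}}\ll\kappa(\lambda)
 :=\min\left(1,\frac1{H\Delta(\lambda)}\right).
\end{equation}
Thus the off-diagonal terms that matter come from rationals close to a power
of $e^{2\pi\alpha}$. As in~\cite{LR}, we use the fact that the heights of
these rationals grow geometrically.

For a positive rational $r=u/v$ in lowest terms, let $h(r):=uv$ be its
\emph{height}. If $r\ne r'$ have height at most $X$, then $r/r'=uv'/(u'v)$ is
a quotient of two distinct positive integers, the smaller of which is at
most~$X$. Hence
\begin{equation}\label{eq:spacing}
|\log r-\log r'|\ge\log(1+1/X)\ge(\log2)/X.
\end{equation}

\begin{lemma}\label{lem:rationals}
With $r$ running over the positive rationals,
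\begin{align}
\sum_{h(r)\le\sqrt H}\kappa(\log r)\,h(r)^{-1/4}&\ll1,\label{eq:low}\\
\sum_{\sqrt H<h(r)\le U^2}\kappa(\log r)\,h(r)^{-1/2}&\ll T^{-2\delta}.
\label{eq:high}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta:=1/(4\sqrt H)$. We may assume that $\eta\le\alpha_0$. The terms
of~\eqref{eq:low} with $\Delta(\log r)>\eta$ contribute at most
\[
\frac4{\sqrt H}\sum_{n\le\sqrt H}\frac{d(n)}{n^{1/4}}\ll H^{-1/8}L\ll1.
\]
For the other terms it is enough, by symmetry, to consider $r\ge1$. Then
$|\log r-2\pi\ell\alpha|\le\eta$ for a unique integer $\ell\ge0$.
By~\eqref{eq:spacing}, each $\ell$ arises from at most one $r$, which we call
$r_\ell$. We have $r_0=1$ and $h(r_\ell)\ge r_\ell\ge e^{\ell\alpha_0}$.

Choose an integer $\ell_0\ge1$, depending only on $\alpha_0$, such that
$\sum_{\ell>\ell_0}e^{-\ell\alpha_0/4}\le1$. The indices $\ell>\ell_0$
contribute at most $1$. So do the indices $1\le\ell\le\ell_0$ with
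$h(r_\ell)>\ell_0^4$. If $k$ and $\ell$ are two of the remaining positive
indices, then
\[
|\log r_\ell^k-\log r_k^\ell|\le2\ell_0\eta,
\]
and both $r_\ell^k$ and $r_k^\ell$ have height at most $\ell_0^{4\ell_0}$.
Since $T$ is large, \eqref{eq:spacing} forces $r_\ell^k=r_k^\ell$. By unique
factorisation, the remaining $r_\ell$ are therefore distinct positive powers
of a single rational $r>1$. As $h(r^j)\ge2^j$, they contribute at most
$\sum_{j\ge1}2^{-j/4}$. This proves~\eqref{eq:low}.

Now consider the terms of~\eqref{eq:high} with $X<h(r)\le2X$, where
$\sqrt H\le X\le U^2$. There are $O(X^2)$ points $\log r$. They lie in
$[-2L,2L]$, and by~\eqref{eq:spacing} they are $\gg1/X$ apart. Hence those
that lie within $\pi\alpha$ of a given point of $2\pi\alpha\Z$ satisfy
$\sum\kappa(\log r)\ll1+XL/H$. The number of relevant points of
$2\pi\alpha\Z$ is $\ll1+L/\alpha_0\le L^2$. Summing over dyadic $X$, we see
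that the left side of~\eqref{eq:high} is
\[
\ll(H^{-1/4}+U/H)L^3\le(T^{-1/8}+T^{-6\delta})L^3.
\]
This suffices, because $\delta\le1/20$.
\end{proof}

\begin{lemma}\label{lem:mvt}
Let $A(t)=\sum_{n\le U}a_nn^{-1/2-it}$ and
$B(t)=\sum_{n\le U}b_nn^{-1/2-it}$, where $a_n,b_n\ll d(n)$ and
$a_n=b_n=0$ for $n>U$. Then
\[
\av{A\overline B}=\sum_n\frac{a_n\overline{b_n}}n
 +O\Bigg(1+\max_{\substack{(u,v)=1\\uv>1}}\frac1{(uv)^{1/4}}
 \sum_{w\ge1}\frac{|a_{uw}b_{vw}|}w\Bigg).
\]
\end{lemma}

\begin{proof}
Write each pair of indices as $uw,vw$ with $(u,v)=1$. This gives
\[
\av{A\overline B}=\sum_{(u,v)=1}\frac{\av{(u/v)^{-it}}}{\sqrt{uv}}
 \sum_{w\ge1}\frac{a_{uw}\overline{b_{vw}}}w\,.
\]
The term $u=v=1$ is the main term. For $1<uv\le\sqrt H$ we
use~\eqref{eq:geometric} and~\eqref{eq:low}. For $uv>\sqrt H$ we bound the
inner sum by $O(T^\delta)$, and use~\eqref{eq:geometric} and~\eqref{eq:high}.
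\end{proof}

\begin{lemma}\label{lem:primes}
Let $\mathcal Q$ be a set of pairwise coprime integers in $[2,x^3]$, and let
\[
Q(t):=\sum_{n\in\mathcal Q}\frac{q_n}{n^{1/2+it}}\,,\qquad
V:=\sum_{n\in\mathcal Q}\frac{|q_n|^2}n\,,
\]
where $q_n\ll1$. If $j,k\ge0$ are integers with $1\le j+k\le2m$, then
\[
\av{Q^j\overline Q^{\,k}}=\one_{j=k}\,j!\,V^j
 +O\big((1+V)^{(j+k-1)/2}\big).
\]
In particular, $\|Q\|_{2m}\ll(1+V)^{1/2}$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:mvt} with $A=Q^j$ and $B=Q^k$. These polynomials
have length at most $x^{6m}\le U$. Their coefficients are bounded, since
factorisation into elements of $\mathcal Q$ is unique up to order.

The diagonal sum vanishes unless $j=k$. If $j=k$, it equals $j!\,V^j$, apart
from an error due to $j$-tuples with a repeated element. This error occurs
only for $j\ge2$, and is $\ll V^{j-2}\sum n^{-2}\ll V^{j-2}$.

Suppose that $(u,v)=1$, $uv>1$ and $a_{uw}b_{vw}\ne0$. Then $uw$ and $vw$ are
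products of $j$ and $k$ elements of $\mathcal Q$ respectively. Their greatest
common divisor $w$ is the product $n_1\cdots n_i$ of the elements that they
share, counted with multiplicity. Since $uv>1$, we have $2i\le j+k-1$. Also,
$a_{uw}b_{vw}\ll|q_{n_1}\cdots q_{n_i}|^2$. Hence
\[
\sum_{w}\frac{|a_{uw}b_{vw}|}w\ll\sum_{0\le i\le(j+k-1)/2}V^i
 \ll(1+V)^{(j+k-1)/2}.\qedhere
\]
\end{proof}

\section{A mollified mean square}\label{sec:mollify}

In this section we show that $\zeta(s)$, multiplied by a short mollifier, is
close to $1$ on average over $\AP$. To avoid losing a factor $L$, we make
every cut-off a smooth function of $\log n/L$. The resulting divisor sums are
estimated by the Fourier method used, for example, in~\cite[App.~D]{GT}.

Let $f,g\in C^4[0,\infty)$ vanish on $[1,\infty)$. We write
$\|f\|_{C^4}:=\max_{0\le j\le4}\sup_{u\ge0}|f^{(j)}(u)|$, and
\[
c_{f,g}(n):=\sum_{jk=n}f\!\left(\frac{\log j}L\right)\mu(k)\,
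 g\!\left(\frac{\log k}L\right).
\]

\begin{lemma}\label{lem:sieve}
For every integer $q\ge1$,
\begin{equation}\label{eq:sieve}
\Bigg(\sum_{n\ge1}\frac{|c_{f,g}(qn)|^2}n\Bigg)^{1/2}
 \ll d(q)\,\|f\|_{C^4}\|g\|_{C^4}.
\end{equation}
Also, if $|a_n|\le|c_{f,g}(n)|$ for all $n$, then
\begin{equation}\label{eq:sieve2}
\Bigg\|\sum_{n\le U}\frac{a_n}{n^{1/2+it}}\Bigg\|_2
 \ll\|f\|_{C^4}\|g\|_{C^4}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\|f\|_{C^4}=\|g\|_{C^4}=1$. Extend $f$ to $u<0$ as its
Taylor polynomial of degree $4$ at $0$, multiplied by a fixed smooth function
of compact support that equals $1$ near $0$. By Fourier inversion,
\[
e^uf(u)=\int_\R\tilde f(\xi)e^{-i\xi u}\dif\xi,\qquad
\tilde f(\xi)\ll(1+|\xi|)^{-4}.
\]
Treating $g$ in the same way, we obtain
\begin{equation}\label{eq:Fourier}
c_{f,g}(n)=\iint_{\R^2}\tilde f(\xi)\tilde g(\eta)\,c(n;\xi,\eta)
 \dif\xi\dif\eta,
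\end{equation}
where
\[
c(n;\xi,\eta):=n^{-(1+i\xi)/L}\prod_{p\mid n}\big(1-p^{i(\xi-\eta)/L}\big).
\]
Each factor of the product has modulus at most $2$, so
$|c(qn;\xi,\eta)|\le d(q)|c(n;\xi,\eta)|$. Put $Z:=1+|\xi-\eta|$. Then
\begin{align*}
\sum_{n\ge1}\frac{|c(n;\xi,\eta)|^2}n
 &=\prod_p\left(1+\frac{|1-p^{i(\xi-\eta)/L}|^2}{p^{1+2/L}-1}\right)\\
 &\ll\exp\Bigg(\sum_p\frac{\min\big(4,\,(Z\log p/L)^2\big)}{p^{1+2/L}}\Bigg).
\end{align*}
In the last sum, the ranges $\log p\le L/Z$ and $\log p>L$ each contribute
$O(1)$. The range $L/Z<\log p\le L$ contributes at most $4\log Z+O(1)$, by
Mertens' theorem. Thus
\[
\Bigg(\sum_{n\ge1}\frac{|c(qn;\xi,\eta)|^2}n\Bigg)^{1/2}\ll d(q)Z^2
 \le d(q)(1+|\xi|)^2(1+|\eta|)^2,
\]
and~\eqref{eq:sieve} follows from~\eqref{eq:Fourier} by Minkowski's
inequality.

For~\eqref{eq:sieve2} we use Lemma~\ref{lem:mvt}, noting that
$|a_n|\le d(n)$. The diagonal sum is $O(1)$ by~\eqref{eq:sieve}.
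By~\eqref{eq:sieve} and the Cauchy--Schwarz inequality,
$\sum_w|a_{uw}a_{vw}|/w\ll d(u)d(v)\ll(uv)^{1/4}$, so the error term is
$O(1)$ too.
\end{proof}

Now fix a smooth non-increasing function $g$ on $\R$, with $g(u)=1$ for
$u\le\delta$ and $g(u)=0$ for $u\ge2\delta$. Define
\[
M(s):=\sum_k\frac{\mu(k)}{k^s}\,g\!\left(\frac{\log k}L\right),\qquad
F(s):=\zeta(s)M(s)-1.
\]

\begin{lemma}\label{lem:mollify}
If $0\le b\le\frac12$ and $|v|\le T/2$, then
\[
\big\|F\big(\tfrac12+b+i(t+v)\big)\big\|_2\ll T^{-\delta b}.
\]
\end{lemma}

\begin{proof}
Let $t\in\AP$ and $s=\frac12+b+i(t+v)$. Put
\[
f(u):=g(u-\tfrac12),\qquad
\tau(t):=\frac1L\log\frac{t+v}{2\pi}\in[0,1].
\]
We take $X=T^u$ in~\eqref{eq:afe}, and integrate with respect to the
probability measure $-f'(u)\dif u$, which is supported on
$[\frac12+\delta,\frac12+2\delta]$. The conditions $n\le X$ and $n\le Y$ are
equivalent to $u\ge\log n/L$ and $u\le\tau(t)-\log n/L$ respectively. Also,
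$Y\gg T^{1/2-2\delta}$. Hence
$\zeta(s)=\Sigma_1+\chi(s)\Sigma_2+O(T^{\delta-1/4})$, where
\[
\Sigma_1:=\sum_nf\!\left(\frac{\log n}L\right)n^{-s},\qquad
\Sigma_2:=\sum_n\left(1-f\!\left(\tau(t)-\frac{\log n}L\right)\right)n^{s-1}.
\]
Since $M(s)\ll T^\delta$ and $3\delta<\frac14$, this gives
\begin{equation}\label{eq:split}
F(s)=\big(\Sigma_1M(s)-1\big)+\chi(s)\Sigma_2M(s)+O(T^{-\delta}).
\end{equation}

For $n\le T^\delta$ we have $c_{f,g}(n)=\sum_{k\mid n}\mu(k)$. Therefore
\[
\Sigma_1M(s)-1=\sum_{T^\delta<n\le U}
 \frac{c_{f,g}(n)\,n^{-b-iv}}{n^{1/2+it}}\,.
\]
Here $|n^{-b-iv}|\le T^{-\delta b}$, so~\eqref{eq:sieve2} gives
$\|\Sigma_1M(s)-1\|_2\ll T^{-\delta b}$.

For the second term of~\eqref{eq:split}, we treat $\tau\in[0,1]$ as a free
parameter, and define
\[
f_\tau(u):=T^{b(u-1)}\big(1-f(\tau-u)\big),\qquad g^*(u):=T^{-bu}g(u),
\]
\[
B_\tau(t):=\sum_nc_{f_\tau,g^*}(n)\,n^{-1/2-i(t+v)}.
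\]
Replacing $\Sigma_2$ by its complex conjugate and using $\chi(s)\ll T^{-b}$,
we see that
\begin{equation}\label{eq:Sobolev}
|\chi(s)\Sigma_2M(s)|\ll|B_{\tau(t)}(t)|
 \le\int_0^1\big(|B_\tau(t)|+|\partial_\tau B_\tau(t)|\big)\dif\tau.
\end{equation}
Both $f_\tau(u)$ and $\partial_\tau f_\tau(u)$ vanish for $u\ge\frac12$.
Thus $B_\tau$ and $\partial_\tau B_\tau$ have length at most $U$, and
\[
\|f_\tau\|_{C^4}+\|\partial_\tau f_\tau\|_{C^4}\ll(1+bL)^4T^{-b/2},\qquad
\|g^*\|_{C^4}\ll(1+bL)^4.
\]
We apply~\eqref{eq:sieve2} to the pairs $(f_\tau,g^*)$ and
$(\partial_\tau f_\tau,g^*)$, and then use Minkowski's inequality
in~\eqref{eq:Sobolev}. This gives
\[
\|\chi(s)\Sigma_2M(s)\|_2\ll(1+bL)^8e^{-bL/2}\ll T^{-\delta b}.\qedhere
\]
\end{proof}

\section{Moments of the argument}\label{sec:moments}

In this section we prove the density estimate described in
\S\ref{sec:intro}, and then deduce Theorem~\ref{thm:moments} along the lines
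of~\cite{Selberg}. Put
\[
\omega(t):=(\sigma_{x,t}-\tfrac12)L,
\]
so that $1\le\omega(t)\le L$.

\begin{lemma}\label{lem:density}
We have $\|\omega\|_{2m}\ll1$.
\end{lemma}

\begin{proof}
Let $t\in\AP$. If $\sigma_{x,t}=\frac12+4/\log x$, then $\omega(t)\ll1$.
Otherwise there is a zero $\rho$ satisfying~\eqref{eq:window}, with
\[
\beta-\frac12=\frac{\omega(t)}{2L}>\frac2{\log x}>\frac1L\,.
\]
In view of~\eqref{eq:zerofree}, the disc $|s-\rho|\le1/L$ lies in the strip
$\frac12\le\sigma\le1$. The function $F$ is holomorphic on this disc, and
$F(\rho)=-1$. Hence the integral of $|F|^2$ over the disc is at least
$\pi/L^2$.

Write a point of the disc as $s=\frac12+b+i(t+v)$. Then
$\beta-\frac12\le b+1/L$. Since $x^3\le T^\delta$, it follows that
\[
\omega(t)\le2(1+bL),\qquad
|v|\le\frac{x^{3b+3/L}}{\log x}+\frac1L\le v_b:=\frac{C_1T^{\delta b}}L\,,
\]
where $C_1$ depends only on $\varepsilon$ and $m$. In both cases, therefore,
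\[
\omega(t)^{2m}\ll1+L^2\int_0^{1/2}(1+bL)^{2m}\int_{-v_b}^{v_b}
 \big|F\big(\tfrac12+b+i(t+v)\big)\big|^2\dif v\dif b.
\]
The region of integration does not depend on $t$, and $v_b\le T/2$.
Averaging over $\AP$ and using Lemma~\ref{lem:mollify}, we obtain
\[
\av{\omega^{2m}}\ll1+L\int_0^{1/2}(1+bL)^{2m}e^{-\delta bL}\dif b\ll1.
\qedhere
\]
\end{proof}

Now define
\[
Q_0(t):=\sum_{p\le x}\frac1{p^{1/2+it}}\,,\qquad
P(t):=\frac1\pi\Im\, Q_0(t)=-\frac1\pi\sum_{p\le x}\frac{\sin(t\log p)}{\sqrt p}\,.
\]

\begin{lemma}\label{lem:approx}
We have $\|S-P\|_m\ll1$.
\end{lemma}

\begin{proof}
Let
\[
W(t):=1+\big|G(\tfrac12+it)-Q_0(t)\big|
 +\frac1L\int_0^{3/2}\big|G''(\tfrac12+b+it)\big|\dif b.
\]
Since $G'(2+it)\ll1$, we have $G'(\sigma+it)\ll L\,W(t)$ for
$\frac12\le\sigma\le2$. In particular,
$G(\sigma_{x,t}+it)-G(\frac12+it)\ll\omega(t)W(t)$. Thus
Lemma~\ref{lem:Selberg} gives
\begin{equation}\label{eq:pointwise}
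S(t)-P(t)\ll\omega(t)W(t)
\end{equation}
when $t\in[T,3T]$ is not an ordinate. Condition~\eqref{eq:window} is closed
in $t$, and involves only finitely many zeros when $t$ is bounded. Hence
$\omega(t')\le\omega(t)$ for all $t'$ close enough to a given $t$. As $P$ and
$W$ are continuous, \eqref{eq:pointwise} holds at ordinates too.

By the Cauchy--Schwarz inequality and Lemma~\ref{lem:density}, it remains to
show that $\|W\|_{2m}\ll1$. The difference $G(\frac12+it)-Q_0(t)$ consists of
a sum over the primes in $(x,x^3)$, a sum over squares of primes, and a sum
over higher prime powers. The third sum is $O(1)$. Lemma~\ref{lem:primes}
applies to each of the other two, with $V\ll1$.

Next, let $0<b\le\frac32$ and $E:=\min(L,1/b)^2$. We have
\[
G''(\tfrac12+b+it)=\sum_{n<x^3}\frac{\Lambda_x(n)\,n^{-b}\log n}{n^{1/2+it}}\,.
\]
The terms in which $n$ is not prime contribute
$\ll1+\sum_{p\le T}p^{-1-2b}\log^2p\ll E$. For the primes $p\le T$ we have
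$p^{-b}\log^2p\ll E$ and $\sum_{p\le T}p^{-1-2b}\log^4p\ll E^2$. Dividing by
$E$ and applying Lemma~\ref{lem:primes}, we find that
$\|G''(\frac12+b+it)\|_{2m}\ll E$. Since
$\int_0^{3/2}\min(L,1/b)^2\dif b\le2L$, Minkowski's inequality completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:moments}$]
Let $V:=\sum_{p\le x}1/p=\log\log T+O(1)$. We expand
$P^m=(2\pi i)^{-m}(Q_0-\overline{Q_0})^m$ by the binomial theorem, and apply
Lemma~\ref{lem:primes} to each term. There is a main term only if $m=2j$ is
even, when it is $(2\pi)^{-2j}\binom{2j}jj!\,V^j$. In all cases,
\[
\av{P^m}=\mu_m\left(\frac V{2\pi^2}\right)^{m/2}+O\big(V^{(m-1)/2}\big).
\]
Lemma~\ref{lem:primes} also gives $\|P\|_m\le\|Q_0\|_{2m}\ll V^{1/2}$. By
H\"older's inequality and Lemma~\ref{lem:approx},
\[
\av{S^m-P^m}\ll\|S-P\|_m\big(\|P\|_m+\|S-P\|_m\big)^{m-1}\ll V^{(m-1)/2}.
\qedhere
\]
\end{proof}

\section{Intervals}\label{sec:intervals}

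In this section we prove Theorem~\ref{thm:main}, and relate it to the
second main term found in~\cite{FZ}.

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Suppose first that $I$ has distinct endpoints $y_1,y_2\in\TT$, neither of
which is congruent to any $\alpha\gamma$. We use~\eqref{eq:parts} with
$\phi(t)=\one_I(\alpha t)-|I|$. This function has period $1/\alpha$ and mean
zero, so its integral over any interval is $O(1/\alpha)$. By the second mean
value theorem, the integral in~\eqref{eq:parts} is $O(L/\alpha)$. The jumps
of $\phi$ are $+1$ on $\AP_{y_1}$ and $-1$ on $\AP_{y_2}$. Hence
\[
\sum_{T<\gamma\le T+H}\big(\one_I(\alpha\gamma)-|I|\big)
 =\sum_{t\in\AP_{y_2}}S(t)-\sum_{t\in\AP_{y_1}}S(t)+O(L+L/\alpha).
\]
Each sum on the right is $O(\alpha H)$, by Theorem~\ref{thm:moments} with
$m=1$. Also, $L+L/\alpha\le\alpha H$ when $T$ is large in terms
of~$\alpha_0$.

The theorem is trivial for $I=\emptyset$ and $I=\TT$. Any other interval lies
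between two intervals of the kinds already treated, with lengths arbitrarily
close to $|I|$. The general case follows on letting these lengths tend
to~$|I|$.
\end{proof}

If $\alpha$ has the form~\eqref{eq:resonant}, let
\[
g_\alpha(u):=-\frac{\log p}\pi\sum_{k\ge1}\frac{\cos(2\pi qku)}{p^{ak/2}}\,,
\]
and otherwise let $g_\alpha:=0$. The next result was proved
in~\cite[Cor.~5]{FZ} on RH, and in~\cite[Thm.~1]{FZ} under an extra
condition on the $L^1$ modulus of continuity of~$\psi'$.

\begin{corollary}\label{cor:ac}
If $\alpha>0$ and $\psi$ is absolutely continuous on $\TT$, then, as
$T\to\infty$,
\begin{equation}\label{eq:FZ}
\sum_{0<\gamma\le T}\psi(\alpha\gamma)
 =N(T)\int_\TT\psi(u)\dif u+T\int_\TT\psi(u)g_\alpha(u)\dif u+o(T).
\end{equation}
\end{corollary}

\begin{proof}
By~\cite[Thm.~4]{FZ}, the bound~\eqref{eq:Hlawka} implies~\eqref{eq:FZ} for
all absolutely continuous $\psi$. Corollary~\ref{cor:disc} supplies this
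bound.
\end{proof}

\begin{example}\label{ex:log2}
Let $\alpha=(\log2)/(2\pi q)$, where $q$ is a positive integer. A primitive
of $g_\alpha$ is $-(\alpha/\pi)\arg(1-2^{-1/2}e^{-2\pi iqu})$, and the
argument has range $[-\pi/4,\pi/4]$. Thus $\sup_I|\int_Ig_\alpha|=\alpha/2$.
The unconditional lower bound of~\cite[Thm.~1(i)]{FSZ} now reads
\[
D_\alpha(T)\ge\frac T{N(T)}\sup_I\left|\int_Ig_\alpha\right|
 +o\!\left(\frac1{\log T}\right)=\frac{\pi\alpha+o(1)}{\log T}\,.
\]
So, for these $\alpha$, Corollary~\ref{cor:disc} determines $D_\alpha(T)$ up
to an absolute constant factor once $T$ is large.
\end{example}

\begin{remark}\label{rem:conjecture}
It is conjectured in~\cite{FZ,FSZ} that~\eqref{eq:FZ} also holds for
$\psi=\one_I$. We do not prove this, and it is not known even on RH. Ford,
Soundararajan and Zaharescu~\cite[Thm.~1(ii)]{FSZ} show on RH that the error
is at most $(\alpha/2+o(1))T$. Since $\int_Ig_\alpha\ll\alpha$,
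Corollary~\ref{cor:disc} gives the same statement unconditionally, with
$\frac12$ replaced by an absolute constant that we have not computed.
\end{remark}

\section{Boxes}\label{sec:boxes}

In this section we fix a vector $\ba=(\alpha_1,\dots,\alpha_n)$ of positive
numbers, on which implied constants may depend. A \emph{box} is a product
$\mathcal B=I_1\times\dots\times I_n$ of intervals of $\TT$. Ford, Meng and
Zaharescu~\cite{FMZ} studied the points $\gamma\ba\in\TT^n$ using smooth test
functions and a Diophantine condition on $\ba$. The following theorem needs
neither.

\begin{theorem}\label{thm:boxes}
Uniformly for boxes $\mathcal B$ and $T\ge2\pi$,
\[
\sum_{0<\gamma\le T}\one_{\mathcal B}(\gamma\ba)
 =\frac1{2\pi}\int_{2\pi}^T\one_{\mathcal B}(t\ba)\log(t/2\pi)\dif t+O(T).
\]
\end{theorem}

\begin{proof}
It is enough to prove the corresponding statement for $T<\gamma\le2T$, with
$T$ large. The integral is continuous in the endpoints of the $I_j$. So, as
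in the proof of Theorem~\ref{thm:main}, we may assume that no endpoint of
$I_j$ is congruent to any $\alpha_j\gamma$. We take $\varepsilon=\frac12$,
$m=1$, $H=T$ and $\alpha_0=\min\alpha_j$, so that $x=T^{1/60}$.

Apply~\eqref{eq:parts} to $\phi(t)=\one_{\mathcal B}(t\ba)$. The jumps of
$\phi$ lie in $2n$ progressions of the form~\eqref{eq:AP}. By
Lemma~\ref{lem:approx}, replacing $S$ by $P$ in the sum over the jumps costs
$O(T)$. Moreover,
\[
-\sum_tJ(t)P(t)=\int_T^{2T}\phi(t)P'(t)\dif t+O(x),
\]
so it remains to show that the last integral is $O(T)$.

For $D=1,2,4,\dots$ with $D\le x$, let $P_D$ be the part of $P$ with
$D<p\le2D$. Let $\psi_j$ be the Fej\'er mean of $\one_{I_j}$ of degree
$R:=\lceil D^{1/(4n)}\rceil$, and put $\phi_D(t):=\prod_j\psi_j(\alpha_jt)$.
We have $0\le\psi_j\le1$, and Parseval's identity gives
$\int_\TT|\one_{I_j}-\psi_j|^2\ll1/R$. This and the usual mean value theorem
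for Dirichlet polynomials give, respectively,
\[
\int_T^{2T}|\phi-\phi_D|^2\dif t\ll\frac TR\,,\qquad
\int_T^{2T}|P_D'|^2\dif t\ll T\log2D.
\]
On the other hand, $\phi_D$ is a sum of $O(D^{1/4})$ exponentials
$e^{i\lambda t}$ with bounded coefficients. The frequencies $\pm\log p$ of
$P_D'$ are $\gg1/D$ apart. Hence, for each real~$\lambda$,
\[
\int_T^{2T}e^{i\lambda t}P_D'(t)\dif t\ll\frac{\log2D}{\sqrt D}\,(T+D^2)
 \ll\frac{T\log2D}{\sqrt D}\,.
\]
Combining these estimates with the Cauchy--Schwarz inequality, we obtain
\[
\int_T^{2T}\phi(t)P_D'(t)\dif t\ll T\big(D^{-1/(8n)}+D^{-1/4}\big)\log2D.
\]
The sum of this over dyadic $D$ is $O(T)$.
\end{proof}

\begin{corollary}\label{cor:boxes}
Suppose that, for some $A>0$,
\begin{equation}\label{eq:dioph}
|\bk\cdot\ba|\ge\exp\big(-A\max_j|k_j|\big)\quad
\text{for all nonzero }\bk\in\Z^n.
\end{equation}
Then the points $\gamma\ba$ with $0<\gamma\le T$ have discrepancy
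$O(1/\log T)$ with respect to boxes.
\end{corollary}

\begin{proof}
Let $\nu$ be the image under $t\mapsto t\ba$ of the probability measure on
$[2\pi,T]$ that is proportional to $\log(t/2\pi)\dif t$. By
Theorem~\ref{thm:boxes}, it is enough to show that
$\nu(\mathcal B)=|\mathcal B|+O(1/L)$. Let $R:=\lfloor L/(2A)\rfloor$. If
$0<\max_j|k_j|\le R$, then integration by parts gives
\[
\widehat\nu(\bk)\ll\frac1{T|\bk\cdot\ba|}\le T^{-1/2}.
\]
The Erd\H os--Tur\'an--Koksma inequality~\cite[Thm.~1.21]{DT} extends from
finite point sets to $\nu$ by weak approximation, as $\nu$ gives no mass to
the boundary of a box. It yields
\[
\big|\nu(\mathcal B)-|\mathcal B|\big|
 \ll\frac1R+\sum_{0<\max|k_j|\le R}|\widehat\nu(\bk)|
 \ll\frac1R+\frac{R^n}{\sqrt T}\ll\frac1L\,.\qedhere
\]
\end{proof}

Condition~\eqref{eq:dioph} is implied by the hypothesis
of~\cite[Thm.~1]{FMZ}, and holds for almost all~$\ba$.

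\begin{example}\label{ex:primes}
Let $p_1,\dots,p_n$ be distinct primes, and take
$\alpha_j=(\log p_j)/(2\pi)$. Then~\eqref{eq:dioph} follows
from~\eqref{eq:spacing} with $r=\prod p_j^{k_j}$ and $r'=1$. Hence the points
$(p_1^{i\gamma},\dots,p_n^{i\gamma})$, $0<\gamma\le T$, have discrepancy
$O(1/\log T)$ on the product of $n$ circles. This is the exact order, since
$\alpha_1$ has the form~\eqref{eq:resonant}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BPT}
R.~P. Brent, D.~J. Platt and T.~S. Trudgian,
Accurate estimation of sums over zeros of the Riemann zeta-function,
\emph{Math. Comp.} \textbf{90} (2021), 2923--2935.

\bibitem{DT}
M. Drmota and R.~F. Tichy,
\emph{Sequences, Discrepancies and Applications},
Lecture Notes in Math. 1651, Springer, Berlin, 1997.

\bibitem{Elliott}
P.~D.~T.~A. Elliott,
The Riemann zeta function and coin tossing,
\emph{J. Reine Angew. Math.} \textbf{254} (1972), 100--109.

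\bibitem{FMZ}
K. Ford, X. Meng and A. Zaharescu,
Simultaneous distribution of the fractional parts of Riemann zeta zeros,
\emph{Bull. Lond. Math. Soc.} \textbf{49} (2017), 1--9.

\bibitem{FSZ}
K. Ford, K. Soundararajan and A. Zaharescu,
On the distribution of imaginary parts of zeros of the Riemann zeta
function,~II,
\emph{Math. Ann.} \textbf{343} (2009), 487--505.

\bibitem{FZ}
K. Ford and A. Zaharescu,
On the distribution of imaginary parts of zeros of the Riemann zeta function,
\emph{J. Reine Angew. Math.} \textbf{579} (2005), 145--158.

\bibitem{Fujii76}
A. Fujii,
On the zeros of Dirichlet $L$-functions. III,
\emph{Trans. Amer. Math. Soc.} \textbf{219} (1976), 347--349.

\bibitem{Fujii93}
A. Fujii,
Some problems of Diophantine approximation in the theory of the Riemann zeta
function (III),
\emph{Comment. Math. Univ. St. Pauli} \textbf{42} (1993), 161--187.

\bibitem{GT}
B. Green and T. Tao,
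Linear equations in primes,
\emph{Ann. of Math.} \textbf{171} (2010), 1753--1850.

\bibitem{Hlawka}
E. Hlawka,
\"Uber die Gleichverteilung gewisser Folgen, welche mit den Nullstellen der
Zetafunktion zusammenh\"angen,
\emph{Sitzungsber. \"Osterr. Akad. Wiss., Math.-Naturw. Kl. Abt.~II}
\textbf{184} (1975), 459--471.

\bibitem{Korolev}
M.~A. Korolev,
Gram's law and the argument of the Riemann zeta function,
arXiv:1106.0516 (2011).

\bibitem{Lehman}
R.~S. Lehman,
On the difference $\pi(x)-\mathrm{li}(x)$,
\emph{Acta Arith.} \textbf{11} (1966), 397--410.

\bibitem{LR}
X. Li and M. Radziwi\l\l,
The Riemann zeta function on vertical arithmetic progressions,
\emph{Int. Math. Res. Not.} (2015), 325--354; arXiv:1208.2684.

\bibitem{MO}
H. Murahara and T. Onozuka,
On the uniform distribution modulo $1$ of zeros and $a$-points of zeta
functions,
arXiv:2510.07710 (2025).

\bibitem{Rademacher}
H. Rademacher,
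Fourier analysis in number theory,
\emph{Symposium on Harmonic Analysis and Related Integral Transforms},
Cornell Univ., Ithaca, NY, 1956.

\bibitem{Selberg}
A. Selberg,
Contributions to the theory of the Riemann zeta-function,
\emph{Arch. Math. Naturvid.} \textbf{48} (1946), no.~5, 89--155.

\bibitem{Titch}
E.~C. Titchmarsh,
\emph{The Theory of the Riemann Zeta-Function},
2nd ed., revised by D.~R. Heath-Brown, Clarendon Press, Oxford, 1986.

\end{thebibliography}

\end{document}
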